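\documentclass[a4paper]{amsart}

\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\bangle#1{{\langle #1 \rangle}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

\title[Factorially graded algebras of complexity one]%
{A short proof of the classification of \\
factorially graded algebras of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{14L30, 13A05, 13F15}

\begin{document}

\begin{abstract}
Hausen and Wrobel showed that the factorially graded affine
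algebras of complexity one whose homogeneous units are constant
are precisely the trinomial algebras.
We give a short, self-contained proof.
Generators, relations and the grading group are all read off
from the factorizations of the members of a single pencil.
No orbit spaces and no Cox ring theory are needed.
\end{abstract}

\maketitle

\section{The main results}
\label{sec:main}

This note gives a direct proof of the main theorem of Hausen and
Wrobel~\cite{HaWr}, which presents the factorially graded algebras
of complexity one by trinomial relations.
After coarsening their gradings, these algebras yield the Cox rings
of the normal rational varieties, complete or not, that have a torus
action of complexity one and only constant invertible functions.
We refer to~\cite{ArDeHaLa,HaWr} for that application and
concentrate on the classification itself.

The ground field $\KK$ is algebraically closed of characteristic zero.
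Let $K$ be a finitely generated abelian group and $R$ a finitely
generated $K$-graded $\KK$-algebra.
We say that $R$ is \emph{$K$-integral} if $R \ne 0$ and products of
nonzero homogeneous elements are nonzero.
A nonzero homogeneous $p \in R$ is a \emph{$K$-prime} if
$R/\bangle{p}$ is $K$-integral.
The grading is \emph{factorial} if $R$ is $K$-integral and each
nonzero homogeneous nonunit is a product of $K$-primes.
It is \emph{effective} if the degrees occurring in $R$ generate~$K$,
and \emph{of complexity one} if $K$ has rank $\dim(R)-1$.

The first classifications assume $R_0 = \KK$.
For torsion free $K$, they are due to Mori~\cite{Mo} in dimension
two, Ishida~\cite{Is} in dimension three and Hausen, Herppich and
S\"u\ss~\cite{HaHeSu} in general.
Torsion was admitted in~\cite{HaHe}, and the assumption on $R_0$
was removed in~\cite{HaWr}.
We recall the resulting algebras
from~\cite[Constr.~1.1]{HaWr}.

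\begin{construction}
\label{constr:RAP0}
Choose integers $r, n_1, \ldots, n_r \ge 1$ and $n_0, m \ge 0$,
and put $n := n_0 + \ldots + n_r$.
Let $\KK[T_{ij},S_k]$ be the polynomial ring in the variables
$T_{ij}$ and $S_k$, where $0 \le i \le r$, $1 \le j \le n_i$
and $1 \le k \le m$.
Choose positive integers $l_{ij}$ and put
$$
T_i^{l_i} \ := \ T_{i1}^{l_{i1}} \cdots T_{in_i}^{l_{in_i}},
\qquad 0 \le i \le r.
$$
By $l_i \in \ZZ^{n+m}$ we mean the exponent vector of this monomial.
Thus $n_0 = 0$ gives $T_0^{l_0} = 1$ and $l_0 = 0$.
There are two types of relations.

\medskip
\noindent
\emph{Type 1.}
Here $n_0 = 0$, we put $\iota := 1$, and $A = (a_1,\ldots,a_r)$
consists of distinct elements of $\KK$. The relations are
$$
g_i \ := \ T_i^{l_i} - T_{i+1}^{l_{i+1}} - (a_{i+1}-a_i),
\qquad 1 \le i \le r-1.
$$

\noindent
\emph{Type 2.}
Here $n_0 > 0$, we put $\iota := 0$, and $A = (a_0,\ldots,a_r)$
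consists of pairwise linearly independent vectors of $\KK^2$.
The relations are
$$
g_i \ := \
\det
\left[
\begin{array}{lll}
T_i^{l_i} & T_{i+1}^{l_{i+1}} & T_{i+2}^{l_{i+2}}
\\
a_i & a_{i+1} & a_{i+2}
\end{array}
\right],
\qquad 0 \le i \le r-2.
$$

\noindent
Let $P_0$ be the matrix with the rows $l_1-l_0, \ldots, l_r-l_0$.
Its row lattice is
$$
\im(P_0^*)
\ = \
\{c_0l_0 + \ldots + c_rl_r; \ c_i \in \ZZ, \ c_0 + \ldots + c_r = 0\}.
$$
Put $K_0 := \ZZ^{n+m}/\im(P_0^*)$ and let the degree of a monomial
be the class of its exponent vector.
All $T_i^{l_i}$ then have the same degree $\mu \in K_0$, and so
$K_0$ grades
$$
R(A,P_0) \ := \ \KK[T_{ij},S_k] / \bangle{g_\iota, \ldots, g_{\iota+r-2}}.
$$
\end{construction}

The classification consists of two statements.
The first one, \cite[Thm.~1.2~(i)--(iii)]{HaWr}, says that these
algebras belong to the class in question.

\begin{theorem}
\label{thm:properties}
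Every algebra $R(A,P_0)$ from Construction~\ref{constr:RAP0}
has the following properties.
\begin{enumerate}
\item
It is a normal domain and a complete intersection of dimension
$n+m-r+1$.
\item
Its $K_0$-grading is effective, factorial and of complexity one,
and its homogeneous units are constant.
\item
Its generators $T_{ij}$, $S_k$ are pairwise nonassociated
$K_0$-primes.
\end{enumerate}
\end{theorem}

The second and principal one, \cite[Thm.~1.3]{HaWr}, says that the
class has no further members.
Normality of $R$, assumed there, plays no role in our proof, and
neither does the characteristic of $\KK$.

\begin{theorem}
\label{thm:classification}
Let $R$ be a finitely generated integral $\KK$-algebra, graded by a
finitely generated abelian group $K$.
Assume that the grading is effective, factorial and of complexity
one and that all homogeneous units are constant.
Then there are data $A$, $P_0$ as in Construction~\ref{constr:RAP0}
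and compatible isomorphisms $K_0 \cong K$ of groups and
$R(A,P_0) \cong R$ of graded algebras.
\end{theorem}

The proof in~\cite{HaWr} builds on~\cite{HaSu}.
It passes to the orbit space of the points of $\Spec R$ with finite
isotropy, a possibly non-separated curve.
It computes the Cox ring of that curve from its separation and then
recovers $R$ and $K$ by the structure theory
of~\cite[Sec.~4.4]{ArDeHaLa}; see~\cite{HaHiWr} for higher complexity.
Freudenburg and Nagamine~\cite{FrNa} have an algebraic proof for
torsion free $K$ and $R_0 = \KK$.
It rests on their theory of signature sequences, which needs an
ordered grading group.

Our argument runs as follows.
The field of fractions of degree zero is $\KK(u/v)$ with coprime
homogeneous $u,v \in R$.
Factorizing finitely many members of the pencil $\KK u + \KK v$
gives the monomials $T_i^{l_i}$, and the linear relations among these
members are the~$g_i$.
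Type~1 is the case that the pencil contains $1$.
Comparing prime factorizations gives $K = K_0$ before the relations
are known to be complete.
Their completeness can therefore be tested on $K_0$-homogeneous
elements, where it is evident, because binary forms split into
linear factors.

Several ingredients are known.
Pencils of semi-invariants are a familiar tool in complexity one,
see~\cite{Pa,Ti,Ve}; in particular, Panyushev observed trinomial
presentations for factorial varieties,
compare~\cite[Rem.~3.6]{HaSu}.
The normal form in Proposition~\ref{prop:normalform} is the one by
which Gaifullin and Petrov~\cite[Lemma~2.35]{GaPe} reprove
$K_0$-factoriality, one relation at a time.
That factorial gradings force normality was noted by
Arzhantsev~\cite[Rem.~2.8]{Ar}, and the last step of
Lemma~\ref{lem:normal} is an algebraic form of the connectedness
argument in~\cite{HaWr}.
The localization in Proposition~\ref{prop:rational} is used by
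Bechtold~\cite{Be} and, for torsion free $K$, in~\cite[Sec.~2]{FrNa}.
Our contribution is the direct derivation of
Theorem~\ref{thm:classification}, with torsion and for both types
at once. All the auxiliary statements just mentioned are proved below.

Both theorems are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:example} is a supplement, in which the same tools
give the criterion~\cite[Thm.~1.2~(iv)]{HaWr} for factoriality in the
usual sense, together with one exceptional case.

\section{Proofs of the main results}
\label{sec:proofs}

In a $K$-integral algebra, a nonzero homogeneous $f$ is not a zero
divisor, and if $fg$ is homogeneous, then so is $g$.
Hence the grading is factorial if and only if the nonzero homogeneous
elements, taken modulo homogeneous units, form a free commutative
monoid. The basis of this monoid then consists of the classes of the
$K$-primes.

We begin with the algebras $R(A,P_0)$ and rewrite their relations.

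\begin{remark}
\label{rem:UV}
Define pairwise linearly independent linear forms
$\lambda_0, \ldots, \lambda_r \in \KK[U,V]$ as follows.
For Type~1, put $\lambda_0 := V$ and $\lambda_i := U - a_iV$ for
$i \ge 1$.
For Type~2, let $\lambda_i$ have the coefficient vector $a_i$.
In both cases, the $r-1$ polynomials $g_i$ have the form
$\sum c_j T_j^{l_j}$, where $c$ runs through a basis of the space of
linear relations $\sum c_j \lambda_j = 0$. Therefore
$$
R(A,P_0)
\ = \
\KK[U,V][T_{ij},S_k] / \bangle{T_i^{l_i} - \lambda_i; \ 0 \le i \le r}.
$$
Indeed, the first two relations eliminate $U$ and $V$, and the
remaining ones then correspond to another basis of that space.
Both $U$ and $V$ are homogeneous of degree $\mu$.
For Type~1, we have $V = 1$ and $\mu = 0$.
\end{remark}

Put $B := \KK[U]$ for Type~1 and $B := \KK[U,V]$ for Type~2.
By a \emph{form} we mean a nonzero element of $B$, which for Type~2
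is required to be a homogeneous polynomial.
A monomial in the $T_{ij}$, $S_k$ is \emph{reduced} if none of
$T_\iota^{l_\iota}, \ldots, T_r^{l_r}$ divides it.

\begin{proposition}
\label{prop:normalform}
The reduced monomials are a $B$-basis of $R(A,P_0)$.
The nonzero homogeneous elements of $R(A,P_0)$ are precisely the
products $bM$ of a form $b$ and a reduced monomial $M$.
\end{proposition}

\begin{proof}
For $i \ge \iota$, division with remainder shows that
$B[T_{i1},\ldots,T_{in_i}]/\bangle{T_i^{l_i}-\lambda_i}$ is free
over $B$ on the monomials not divisible by $T_i^{l_i}$.
By Remark~\ref{rem:UV}, the tensor product over $B$ of these algebras
and $B[S_1,\ldots,S_m]$ is $R(A,P_0)$.
This gives the first claim.

If the degrees of two reduced monomials agree modulo $\ZZ\mu$, then
their exponent vectors differ by some
$c_\iota l_\iota + \ldots + c_rl_r$ with $c_i \in \ZZ$.
All $c_i$ vanish, since otherwise $T_i^{l_i}$ would divide one of the
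two monomials.
So a nonzero homogeneous element involves only one reduced monomial.
For Type~2, the vectors $l_0, \ldots, l_r$ are linearly independent,
so $\mu$ has infinite order and the coefficient must be a homogeneous
polynomial. Conversely, each $bM$ is nonzero and homogeneous.
\end{proof}

\begin{lemma}
\label{lem:normal}
A finitely generated $\KK$-algebra $R$ with a factorial $K$-grading
and only constant homogeneous units is a normal domain.
\end{lemma}

\begin{proof}
The group $\Hom(K,\KK^*)$ acts on $R$ by algebra automorphisms.
As we are in characteristic zero, it separates the elements of $K$,
and so invariant subspaces of $R$ are graded.
In particular, the nilradical is graded and hence zero.

Let $R'$ be the normalization of $R$ in its total ring of fractions.
It is a finite $R$-module, so the invariant ideal
$\{f \in R; \ fR' \subseteq R\}$ contains a homogeneous $f \ne 0$.
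Then $fR' \subseteq R$ is invariant as well.
Each nonzero homogeneous $g \in fR'$ satisfies $f(g/f)^\nu \in R$,
that is, $f^{\nu-1} \mid g^\nu$, for all $\nu \ge 1$.
Comparing multiplicities of $K$-primes gives $f \mid g$.
Thus $fR' = fR$, and $R = R'$ is a finite product of normal domains.

The idempotents of $R$ span an invariant subalgebra $E$ of finite
dimension.
A nonzero homogeneous element of $E$ is not a zero divisor, hence a
unit, hence constant. So $E = \KK$, and the product has only one factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:properties}]
Each monomial is uniquely a reduced monomial times a product of powers
of $T_\iota^{l_\iota}, \ldots, T_r^{l_r}$.
Each form is uniquely a form coprime to $\lambda_\iota \cdots \lambda_r$
times a product of powers of $\lambda_\iota, \ldots, \lambda_r$.
Since $T_i^{l_i} = \lambda_i$ holds in $R(A,P_0)$,
Proposition~\ref{prop:normalform} says that multiplication maps the monoid
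$$
\{\text{monomials in the } T_{ij}, S_k\}
\ \times \
\{\text{forms coprime to } \lambda_\iota \cdots \lambda_r\}
$$
bijectively onto the set of nonzero homogeneous elements.
The units of this monoid are the nonzero constants.
Modulo units, it is free on the variables and the forms of degree one
not proportional to any $\lambda_i$.
Thus the grading is factorial, homogeneous units are constant, and the
variables are pairwise nonassociated $K_0$-primes.
By Lemma~\ref{lem:normal}, the algebra is a normal domain.

All monomials in the $S_k$ and the $T_{ij}$ with $j \ge 2$ are reduced.
So these variables are algebraically independent over $B$, and by the
relations they form a transcendence basis over $B$.
For both types, this gives dimension $n+m-r+1$.
As there are $r-1$ relations, we have a complete intersection.
Finally, $K_0$ is generated by the degrees of the variables and has
rank $n+m-r$.
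\end{proof}

We come to Theorem~\ref{thm:classification}.
For the rest of the section, let $R$ be as in that theorem.
By factorizing homogeneous generators, we obtain pairwise
nonassociated $K$-primes $x_1,\ldots,x_q$ that generate $R$.
Their degrees generate $K$.

\begin{proposition}
\label{prop:rational}
The field $F \subseteq \Quot(R)$ of quotients of homogeneous elements
of equal degree is a rational function field $\KK(t)$.
\end{proposition}

This rests on a classical fact, see~\cite{Cu} or~\cite[Lemma~2.9]{Fr}.
For completeness, and without claiming originality, we include a proof
that avoids Jacobians.

\begin{lemma}
\label{lem:curve}
Let $D$ be a finitely generated factorial $\KK$-algebra of dimension
one. Then $\Quot(D) = \KK(t)$ for some $t$.
\end{lemma}

\begin{proof}
The smooth curve $\Spec D$ is open in a smooth projective curve
$C \subseteq \PP_N$.
Choose a finitely generated subfield of $\KK$ over which $C$ and each
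of the finitely many points of $C \setminus \Spec D$ are defined.
This subfield is not separably closed, so it is fixed pointwise by some
automorphism $\sigma \ne \mathrm{id}$ of $\KK$.
Through coordinates and coefficients, $\sigma$ acts on the points and
on the rational functions of $C$, and we have
$\dv(\sigma f) = \sigma \dv(f)$.

Take a nonconstant quotient $z$ of two coordinates, a scalar $c$ with
$\sigma c \ne c$ and a zero $y \in C$ of $z-c$.
Then $\sigma y$ is a zero of $z - \sigma c$.
So $\sigma y \ne y$, and hence $y \in \Spec D$.
Let $f \in D$ generate the maximal ideal of $y$.
The divisor $\dv(f) - y$ is supported outside $\Spec D$ and is
therefore fixed by $\sigma$.
Thus $t := f/\sigma f$ has divisor $y - \sigma y$ and defines a map
$C \to \PP_1$ of degree one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rational}]
Put $x := x_1 \cdots x_q$ and $D := (R_x)_0$.
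The Laurent monomials of degree zero in the $x_\nu$ span $D$ and form
a finitely generated group. So $D$ is a finitely generated algebra.

Every element of $K$ is the degree of a Laurent monomial in the $x_\nu$.
Hence every homogeneous element of $R_x$ is such a monomial times an
element of $D$.
This gives $F = \Quot(D)$.
It also identifies $(D \setminus \{0\})/D^*$ with the monoid of nonzero
homogeneous elements of $R_x$ modulo homogeneous units.
The latter is free on the $K$-primes of $R$ not dividing $x$,
so $D$ is factorial.

Choose Laurent monomials whose degrees form a basis of $K \otimes \QQ$.
For degree reasons they are algebraically independent over $D$, and
together with their inverses they generate a $D$-algebra containing a
power of each $x_\nu$.
Thus $\dim(D) = \dim(R) - \operatorname{rank}(K) = 1$, and
Lemma~\ref{lem:curve} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
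By Proposition~\ref{prop:rational}, we have $F = \KK(u/v)$ with
homogeneous $u,v \in R$ of equal degree and without a common $K$-prime
factor.
Consider the two-dimensional space $L := \KK u + \KK v$ and call its
nonzero elements \emph{members}.
If $1 \in L$, we change the basis so that $v = 1$.
We use two facts.
\begin{itemize}
\item[(a)]
Nonproportional members have no common $K$-prime factor, since they
span~$L$.
\item[(b)]
Each element of $F^*$ is a constant times a finite product
$\prod h^{c_h}$ with pairwise nonproportional members $h$ and integers
$c_h$ of sum zero, since it is a quotient of two binary forms of equal
degree in $u,v$.
\end{itemize}

\emph{Generators and relations.}
By~(a), each $x_\nu$ divides at most one member up to scaling.
So there are pairwise nonproportional members $h_0,\ldots,h_r$, where
$r \ge 1$, such that every member which is constant or divisible by
some $x_\nu$ is proportional to one of them.
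If $1 \in L$, we arrange $h_0 = 1$ and $h_i = u - a_i$ for $i \ge 1$,
which defines $A$ of Type~1.
Otherwise, the coordinate vectors $a_i$ of the $h_i$ in the basis $u,v$
define $A$ of Type~2.
In both cases, $h_i = \lambda_i(u,v)$.
For $i \ge \iota$, the member $h_i$ is not constant and hence not a
unit. Absorbing a constant into the first factor, we can write
$$
h_i \ = \ t_{i1}^{l_{i1}} \cdots t_{in_i}^{l_{in_i}},
\qquad n_i, l_{ij} \ge 1,
$$
with pairwise nonassociated $K$-primes $t_{i1}, \ldots, t_{in_i}$.
Let $s_1,\ldots,s_m$ be those $x_\nu$ that divide no $h_i$.
This completes the data for $P_0$.
By~(a), all the $t_{ij}$, $s_k$ are pairwise nonassociated, and every
$x_\nu$ is a scalar multiple of one of them.
Thus Remark~\ref{rem:UV} provides a surjection
$$
\varphi \colon R(A,P_0) \to R,
\qquad
T_{ij} \mapsto t_{ij}, \quad S_k \mapsto s_k, \quad
U \mapsto u, \quad V \mapsto v.
$$

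\emph{The grading group.}
For $e \in \ZZ^{n+m}$, let $y^e$ be the Laurent monomial in the
$t_{ij}$, $s_k$ with exponent vector $e$.
The map $\ZZ^{n+m} \to K$, $e \mapsto \deg(y^e)$ is surjective.
It annihilates the rows of $P_0$, as all $h_i$ have the same degree.
Conversely, let $\deg(y^e) = 0$ and write $y^e \in F^*$ as in~(b).
A member $h$ proportional to none of the $h_i$ is not constant, so it
has a $K$-prime factor $p$.
By the choice of the $h_i$ and by~(a), this $p$ is associated to no
$s_k$ and no $t_{ij}$, and it divides no other member in the product.
Comparing multiplicities of $p$ gives $c_h = 0$.
So $y^e$ is a constant times $h_0^{c_0} \cdots h_r^{c_r}$ with
$\sum c_i = 0$, and unique factorization yields
$e = \sum c_il_i \in \im(P_0^*)$.
We obtain an isomorphism $K_0 \to K$ compatible with $\varphi$.

\emph{Injectivity.}
As $K_0 \to K$ is injective, the kernel of $\varphi$ is $K_0$-graded.
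By Proposition~\ref{prop:normalform}, each nonzero homogeneous element
of $R(A,P_0)$ is a nonzero constant times a product of variables and
nonzero linear forms in $U,V$.
These factors are mapped to $K$-primes and to members, respectively.
Since $R$ is integral, the image of the product is nonzero.
So $\varphi$ is an isomorphism.
\end{proof}

\section{Example: factorial algebras}
\label{sec:example}

As an application, we determine when $R(A,P_0)$ is a unique
factorization domain. The answer is not new;
see~\cite{HaHe,HaWr} and, for the divisor class groups in
general,~\cite{Wr}.
Call $R(A,P_0)$ \emph{exceptional} if it is of Type~1 with the single
relation $T_{11}^2 - T_{21}^2 - (a_2-a_1)$.
Such an algebra equals $\KK[z^{\pm 1},S_1,\ldots,S_m]$ with
$z = T_{11}+T_{21}$, so it is factorial although $K_0$ has torsion.
This case has to be excluded from Theorem~1.2~(iv) of the
December 2015 preprint of~\cite{HaWr}.

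Let $d_i$ be the greatest common divisor of the entries of $l_i$.
For Type~1 we have $d_0 = 0$, so that $d_0,\ldots,d_r$ are pairwise
coprime if and only if $d_1 = \ldots = d_r = 1$.

\begin{proposition}
Assume that $R = R(A,P_0)$ is not exceptional, that $r \ge 2$ and that
$n_il_{ij} > 1$ for all $i,j$. Then the following are equivalent.
\begin{itemize}
\item[(i)] The numbers $d_0, \ldots, d_r$ are pairwise coprime.
\item[(ii)] The grading group $K_0$ has no torsion.
\item[(iii)] The algebra $R$ is a unique factorization domain.
\end{itemize}
\end{proposition}

\begin{proof}
For a prime number $p$, the group $K_0$ has $p$-torsion if and only if
the rows of $P_0$ are linearly dependent modulo $p$.
As the $l_i$ have disjoint supports, this means that $p$ divides two of
the $d_i$. So (i) and (ii) are equivalent.

Assume~(ii).
Ordering $K_0$ and looking at leading terms shows that $K_0$-integral
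algebras are integral. Hence the variables are prime in $R$.
If $x$ is their product, then $R_x$ is a Laurent polynomial ring over
the factorial ring $D$ from the proof of Proposition~\ref{prop:rational}.
Now~(iii) follows from Nagata's criterion: a noetherian domain is
factorial if its localization at a product of prime elements is.

Assume~(iii), and suppose that a prime $p$ divides $d_i$ and $d_j$
with $i < j$. For Type~1, we take $i = 0$.
Then $T_i^{l_i} = M^p$ and $T_j^{l_j} = N^p$ with distinct reduced
monomials $M,N$, which have different degrees by
Proposition~\ref{prop:normalform}.
For any $k \ne i,j$, the element $T_k^{l_k}$ is a linear combination of
$M^p$ and $N^p$, hence a product of binomials $\alpha M + \beta N$.
The graded ideal $\bangle{T_{k1}}$ contains neither $M$ nor $N$, and so
it contains none of these binomials.
Thus $T_{k1}$ is not prime, and $T_{k1} = fg$ with nonunits $f,g$.
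Note that $f$ and $g$ are homogeneous for every $\ZZ$-grading for which
$T_{k1}$ is.

For Type~2, there is such a grading with all variables of positive
degree. Then $T_{k1}$ lies in the square of the ideal generated by the
variables. This is impossible, as the relations have no constant or
linear terms. So $R$ is of Type~1.
If $n_k \ge 2$, give $T_{k1}$ the degree $l_{k2}$, give $T_{k2}$ the
degree $-l_{k1}$ and all other variables the degree zero.
One of $f,g$ has positive degree and is thus a multiple of $T_{k1}$,
which makes the other a unit.
Hence $n_k = 1$ and $d_k > 1$ for all $k \ne 0,j$.
Exchanging the roles of $j$ and $k$ gives $n_j = 1$ as well.

Now $R = D'[S_1,\ldots,S_m]$, where the algebra $D'$ generated by
$T_{11},\ldots,T_{r1}$ is factorial of dimension one.
The group $G = \ZZ/d_1\ZZ \times \ldots \times \ZZ/d_r\ZZ$ acts
faithfully on $D'$ by scaling the generators.
By Lemma~\ref{lem:curve}, it embeds into $\mathrm{PGL}_2(\KK)$.
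A finite abelian subgroup of $\mathrm{PGL}_2(\KK)$ is either a Klein
four group or cyclic, and in the cyclic case all nontrivial elements
have the same fixed points on $\PP_1$.
But a zero of $T_{11}$ in $\Spec D'$ is fixed by the first factor of
$G$ and not by the second.
So $G$ has order four, which means $r = d_1 = d_2 = 2$.
Thus $R$ is exceptional, a contradiction.
\end{proof}

\end{document}
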